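# Lifetime of the stable real-energy dynamics and an exact imbalance staircase in a non-Hermitian quasi-periodic many-body chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, the stability of the real part of the energy is determined analytically for interacting hard-core bosons with non-reciprocal hopping, a strong quasi-periodic potential $V$, and staggered gain and loss $\pm i\gamma$. Simulations of short chains have attributed this stability to many-body localization, whether the spectrum is real or complex. We prove, for any interaction strength and uniformly in the system size $L$, that at large $V$ it has the sharp lifetime $t_*=\ln V/(2\gamma)$. Every Fock state keeps its energy density until $t_*$, and explicit Fock states lose an energy of order $VL$ just afterwards. For all but a vanishing fraction of hopping strengths, the later dynamics on this time scale is given by an optimal matching problem. For a random Fock state we solve this problem exactly: the density imbalance jumps at odd multiples of $t_*$, through the plateaus $2/3,\ 16/21,\ 62/77,\dots$ Averaged over time and hopping strength, the Néel state used in the simulations is stable for arbitrarily long times, and it attracts every Fock state of uniform coarse-grained density.

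## I. Introduction

Many-body localization (MBL) allows an isolated interacting system to remember its initial state [1]. Whether this memory survives non-Hermitian evolution is less clear. Hamazaki, Kawabata and Ueda [2] found numerically that, in a disordered chain with non-reciprocal hopping, the real part of the energy $E^R(t)$ stops drifting close to the MBL transition, where the spectrum also becomes real. A similar picture was reported for a quasi-periodic potential [3].

To separate the two effects, Cheng, Feng, Chen, Khan and Gao [4] added staggered gain and loss, which keeps the spectrum complex. Evolving the Néel state $|1010\cdots\rangle$ on 12 sites, they found $E^R(t)$ to be stable at strong potential. They concluded that MBL alone is responsible, and that a winding number predicts the stability.

Other numerical work calls for caution. A finite system generically collapses onto its most amplified eigenstate, even at strong disorder [5,6]. A steady current persists beyond the apparent transition, and the limits of long time and large size may not commute [7]. The fate of non-Hermitian MBL in large systems is regarded as open [8]. For a single particle, amplified tails of localized modes are known to cause sudden jumps [9]. This raises the question of which many-body states are stable in a large interacting system, and for how long.

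In this paper we answer this question for the Hamiltonian of Ref. [4] at strong potential. We know of no earlier rigorous result on it. No form of MBL is assumed. The main difficulty is that the evolved state must be divided by its norm, which interference could make exponentially small in $L$. Upper bounds follow from a finite-order normal form, in the spirit of Ref. [10]. The new step is a matching lower bound on the norm. At later times it uses subharmonicity, an idea borrowed from the theory of Lyapunov exponents [11].

The paper is organized as follows. Section II defines the model. Section III states the results on $E^R(t)$, and Secs. IV and V prove them. Section VI computes the density imbalance. Section VII is a summary.

## II. Model and Hamiltonian

We consider $N=L/2$ hard-core bosons on a ring of even length $L$, with

$$
H=\sum_{j=1}^{L}\Big[-J\big(e^{-g}c^\dagger_{j+1}c_j+e^{g}c^\dagger_jc_{j+1}\big)+Un_jn_{j+1}+V\cos\phi_j\,n_j\Big]-2i\gamma M . \tag{1}
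$$

Here $\phi_j=2\pi\alpha j+\varphi$, and $M=\sum_{j\,\rm even}n_j$ counts the particles on lossy sites. This is the Hamiltonian of Ref. [4] minus the constant $i\gamma N$, which has no effect on normalized states.

The real parameters $U$, $g$ and $\gamma>0$ are arbitrary and fixed. The unit of energy is chosen so that $J\in[1,2]$. We assume that $\alpha$ is real and $q=e^{2\pi i\alpha}$ is transcendental. This holds for almost every $\alpha$, and for $\alpha=(\sqrt5-1)/2$ by the Gelfond–Schneider theorem.

The initial state is a Fock state $s$, and $\psi(t)=e^{-iHt}|s\rangle$. Expectation values $\langle\cdot\rangle_t$ refer to $\psi(t)/\|\psi(t)\|$. For each $\varphi$ we put $E^R(t)={\rm Re}\langle H\rangle_t$. With $D_0=\sum_j\cos\phi_j\,n_j$,

$$
E^R(t)=V\langle D_0\rangle_t+O(L).
$$

Time is measured by

$$
t=\theta t_*,\qquad t_*=\frac{\ln V}{2\gamma},\qquad 0\le\theta\le\Theta, \tag{2}
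$$

where $\Theta$ is arbitrary and fixed.

We write $o(L)$ for a quantity bounded by $\epsilon L$, for any $\epsilon>0$, once $V\ge V_0$ and $L\ge L_0$. The thresholds depend on $\epsilon$ and the fixed parameters, but not on $J$, $\varphi$, $s$ or $t$. No relation between $V$ and $L$ is required, so the thermodynamic limit may be taken first.

Let $d(s,\sigma)$ be the least number of nearest-neighbor hops that turns $s$ into the Fock state $\sigma$. A *flow* from $s$ to $\sigma$ assigns integers $f_j$ to the bonds $(j,j+1)$ so that $f_{j-1}-f_j=\sigma_j-s_j$. Two such flows differ by a constant, and $|f_j-f_{j-1}|\le1$. We have

$$
d(s,\sigma)=\min_f\sum_j|f_j|=\min\sum_{(x,y)}|x-y|, \tag{3}
$$

where the last minimum pairs the emptied sites $x$ with the filled sites $y$, and $|x-y|$ is the distance on the ring. Indeed, a sequence of hops defines a flow, and a flow splits into loops and unit flows from emptied to filled sites. Conversely, a particle and a hole at distance $r$ can be exchanged in $r$ hops without changing any other occupation.

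The dynamics will be governed by the cost

$$
\Phi_\theta(\sigma)=\theta M(\sigma)+d(s,\sigma),\qquad \Phi^*_\theta=\min_\sigma\Phi_\theta(\sigma).
$$

Call an occupied even site or an empty odd site a *defect*. Only a pair of opposite defects lowers $M$, so Eq. (3) gives

$$
\Phi^*_\theta=\theta M(s)-\max\sum_{(x,y)}\big(\theta-|x-y|\big). \tag{4}
$$

The maximum runs over partial matchings of even defects with odd defects of $s$. Only pairs shorter than $\theta$ are needed.

## III. Real-energy dynamics

Our main result is that the state concentrates on the configurations of nearly minimal cost.

**Theorem 1.** *Fix $\eta>0$, and let $V$ and $L$ be large enough. If the occupations $\sigma$ are measured at time $\theta t_*$, then*

$$
{\rm Prob}\big\{\Phi_\theta(\sigma)>\Phi^*_\theta+\eta L\big\}\le V^{-\eta L/(2+2\theta)} . \tag{5}
$$

*For $\theta\le4/3$ this holds for every $J\in[1,2]$. For $\theta>4/3$ it holds outside a set of $J$ of measure at most $\eta$, which may depend on $V,L,\varphi,s,\theta$.*

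The second result covers arbitrarily long times at fixed $V$ and $L$.

**Theorem 2.** *Fix $\theta\ge1$. Uniformly in $T\ge\theta t_*$,*

$$
\int_1^2dJ\,\frac1T\int_{t_*}^{T}\langle M\rangle_t\,dt\le\frac{9\,\Phi^*_\theta}{\theta}+o(L). \tag{6}
$$

We now draw the consequences for $E^R(t)$.

*All Fock states are stable before $t_*$.* A hop changes $M$ by one, so for $\theta<1$ we have $\Phi_\theta(\sigma)-\Phi^*_\theta\ge(1-\theta)\,d(s,\sigma)$. A hop changes $D_0$ by at most two. Hence, for fixed $\theta<1$, Theorem 1 gives $E^R(t)=E^R(0)+V\,o(L)$.

*The time $t_*$ is sharp.* Let $s$ have one particle in each cell $(2k-1,2k)$, on the site of higher potential. By equidistribution of the phases, its value of $D_0$ is

$$
\tfrac12\sum_j\cos\phi_j+\tfrac12\sum_k|\cos\phi_{2k-1}-\cos\phi_{2k}|=\frac{|\sin\pi\alpha|}{\pi}L+o(L).
$$

For $\theta>1$ we have $\Phi_\theta(\sigma)\ge M(s)+(\theta-1)M(\sigma)$, with equality for the Néel state. Theorem 1 thus gives $\langle M\rangle_t=o(L)$. The Néel state has $D_0=O(1)$, and the value of $D_0$ in any $\sigma$ differs from this by at most $2M(\sigma)$. Therefore, for every $J$ and $\varphi$, as $V,L\to\infty$,

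$$
\frac{E^R(\theta t_*)}{VL}\longrightarrow
\begin{cases}|\sin\pi\alpha|/\pi, & \theta<1,\\[2pt] 0,&1<\theta\le4/3 .\end{cases} \tag{7}
$$

For the golden mean the jump is about $0.297$. The largest possible energy density at half filling is $1/\pi\approx0.318$ in these units.

*The Néel state is exceptional.* It has $\Phi^*_\theta=0$. By Theorems 1 and 2, the average of $|E^R(t)-E^R(0)|$ over $J$ and over $[0,T]$ is $V\,o(L)$, uniformly in $T$. In this averaged form, the stability observed in Ref. [4] extends to all large sizes and all times.

*The Néel state is an attractor.* Divide the ring into blocks of even length at most $\ell$, and let $Q_k$ be the excess of particles over half filling in block $k$. Matching defects inside the blocks gives

$$
\frac{\Phi^*_\theta}{\theta}\le\frac{\ell L}{2\theta}+\frac12\sum_k|Q_k| .
$$

Suppose $\sum_k|Q_k|/L$ is small for some fixed $\ell$. Taking $\theta\gg\ell$ in Eq. (6), the state approaches the Néel energy density in the same averaged sense, whatever its initial energy.

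*The complex spectrum matters.* For $\gamma=0$, every Fock state keeps its energy density up to any fixed multiple of $\ln V$ (Sec. IV C). The jump (7) is therefore caused by the gain and loss. Moreover, one Hamiltonian has both stable and unstable Fock states, so no winding number of $H$ alone can decide stability.

## IV. Upper bound on the amplitudes

Fix a small $\delta\le1/9$ and put $K=\lceil1/\delta\rceil$. Constants $C$ are independent of $\delta$, so an error $C\delta L$ counts as $o(L)$. Constants $b$ may depend on $\delta$. Neither depends on $V$, $L$ or $t$. In this section $J$ may be complex, with $|J|\le4e$.

### A. Normal form

The *letters* on bond $j$ are $c^\dagger_{j+1}c_j$, $c^\dagger_jc_{j+1}$, $n_jn_{j+1}$ and $n_j$. A *word* of length $n$ is a nonzero product of $n$ letters whose bonds form a connected set. It involves at most $n+1$ sites and maps a Fock state to a Fock state or to zero. If it changes the occupations by $m_x\in\{0,\pm1\}$, then

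$$
[D_0,w]=\omega(w)\,w,\qquad \omega(w)=\sum_xm_x\cos\phi_x .
$$

An *$n$-sum* is a combination $X=\sum_wx_ww$ of words of length $n$. Its size is $|X|=\max_y\sum_{w\ni y}|x_w|$, where $y$ runs over sites. Words on disjoint sites commute. Hence the commutator of an $n$-sum and an $n'$-sum is an $(n+n')$-sum, with

$$
|[X,X']|\le4(n+n')\,|X|\,|X'|. \tag{8}
$$

The operator $P=H-VD_0$ is a 1-sum. For $S=\sum_{n=1}^KV^{-n}S_n$, with $S_n$ an $n$-sum,

$$
e^SHe^{-S}=VD_0+\sum_{r\ge0}\frac{{\rm ad}_S^r}{r!}\Big(P+\frac{V[S,D_0]}{r+1}\Big)=VD_0+\sum_{n\ge1}V^{1-n}Z_n ,
$$

where $Z_n$ is an $n$-sum. For $n\le K$ we have $Z_n=[S_n,D_0]+\sum_wx_ww$, and the last sum depends only on $P,S_1,\dots,S_{n-1}$. We choose

$$
S_n=\sum_{|\omega(w)|\ge\epsilon_0}\frac{x_w}{\omega(w)}\,w ,
$$

with a threshold $\epsilon_0$ independent of $V$, fixed below. Then $Z_1,\dots,Z_K$ contain only words with $|\omega|<\epsilon_0$.

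By Eq. (8), an $r$-fold commutator of sums of length at most $K$ costs a factor at most $(4K)^r(r+1)!$. There are at most $K^{r+1}$ choices of the lengths, and $r<n$. Therefore $|Z_n|\le b^n$ for all $n$, and the series converges for large $V$, uniformly in $L$. We write

$$
e^SHe^{-S}=D+Y,\qquad D=VD_0+U\sum_jn_jn_{j+1}-2i\gamma M .
$$

### B. Resonant bonds

Let $R$ consist of the bond $(L,1)$ and all bonds of off-diagonal words of length at most $K$ with $|\omega|<\epsilon_0$. Every word of length at most $K$ in $Y$ is then diagonal or lies inside $R$. The words of length one in $Y$ are hops on bonds of $R$.

Consider such an off-diagonal word which avoids $(L,1)$ and starts at site $j$. Its frequency is ${\rm Re}[e^{i\phi_j}p(q)]$, where $p$ is one of at most $3^{K+1}$ nonzero integer polynomials. Since $p(q)\neq0$, the phase $\phi_j$ lies in one of a fixed number of arcs, whose lengths vanish with $\epsilon_0$.

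Given $\ell$, take $\epsilon_0$ so small that $\ell+K$ successive points of the rotation by $2\pi\alpha$ visit each arc at most once. Any $\ell$ consecutive bonds then contain at most $\kappa$ bonds of $R$, where $\kappa$ depends only on $K$. We choose $r=\lceil\kappa/\delta\rceil$ and $\ell=\lceil2\kappa r/\delta\rceil$. For $L\ge\ell$ this gives $r|R|\le\delta L$.

Let $d_R$ be defined like $d$, except that hops on bonds of $R$ cost nothing. Any flow obeys $|f_j|\le r+r^{-1}\sum_{i=0}^{r-1}|f_{j+i}|$. Summing over $j\in R$ gives $\sum_{j\in R}|f_j|\le\delta L+\delta\sum_j|f_j|$. By Eq. (3),

$$
d_R\ge(1-\delta)\,d-\delta L. \tag{9}
$$

### C. Amplitudes

The norm

$$
\|X\|_*=\max_\sigma\sum_{\sigma'}|X_{\sigma'\sigma}|\,V^{(1-\delta)d_R(\sigma,\sigma')}
$$

is submultiplicative. A word of length $n$ has norm at most $V^{(1-\delta)n}$, and at most one if it is diagonal or lies inside $R$. Thus, for large $V$,

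$$
\begin{aligned}
\|S\|_*&\le L\sum_{n\ge1}(bV^{-\delta})^n\le\delta L,\\
\|Y\|_*&\le C|R|+\frac{bL}{V}+VL\sum_{n>K}(bV^{-\delta})^n\le C\delta L .
\end{aligned} \tag{10}
$$

The same bounds hold in the operator norm.

Expand $e^{-iHt}=e^{-S}e^{-i(D+Y)t}e^{S}$ in the Dyson series in $Y$, and insert Fock states between all factors. In each history, let $\sigma$ be a state of smallest $M$ among those on which $D$ acts. The diagonal factors then have total modulus at most $e^{-2\gamma tM(\sigma)}$. By the triangle inequality, the history covers a $d_R$-distance of at least $d_R(s,\sigma)+d_R(\sigma,s')$. Summing the histories with Eq. (10) gives

$$
|\langle s'|e^{-iHt}|s\rangle|\le e^{C\delta L(1+t)}\max_\sigma e^{-2\gamma tM(\sigma)}\,V^{-(1-\delta)[d_R(s,\sigma)+d_R(\sigma,s')]} . \tag{11}
$$

At $t=\theta t_*$, Eq. (9) bounds the maximum by that of $V^{-(1-2\delta)[\Phi_\theta(\sigma)+d(\sigma,s')]+2\delta L}$. We also have $\Phi_\theta(s')\le\Phi_\theta(\sigma)+(1+\theta)d(\sigma,s')$ and $\Phi^*_\theta\le\theta L/2$. Hence

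$$
|\langle s'|e^{-iH\theta t_*}|s\rangle|\le V^{-\Phi^*_\theta-[\Phi_\theta(s')-\Phi^*_\theta]/(2+2\theta)+o(L)} . \tag{12}
$$

Similarly, $M(\sigma)+d(\sigma,s')\ge M(s')$, and the dimension of the Hilbert space is at most $2^L=V^{o(L)}$. Therefore

$$
\|V^{M}e^{-iHt_*}\|\le V^{o(L)},\qquad \|e^{-iH\tau}\|\le V^{o(L)}\quad(0\le\tau\le t_*). \tag{13}
$$

For $\gamma=0$ and $t\le\Theta\ln V$, Eqs. (9) and (11) bound the amplitude by $V^{-d(s,s')/2+o(L)}$. In this case $D$ is Hermitian, so $\|\psi(t)\|\ge e^{-2\|S\|-t\|Y\|}\ge V^{-o(L)}$. The state therefore stays within distance $o(L)$ of $s$ with probability tending to one, as claimed in Sec. III.

## V. Lower bound on the norm

### A. The first jump

**Lemma 1.** *For $\theta\le4/3$ and every $J\in[1,2]$, $\|\psi(\theta t_*)\|\ge V^{-\Phi^*_\theta-o(L)}$.*

*Proof.* Let $M'$ count the particles on even sites that belong to no bond of $R$, and put $\Lambda_\tau=e^{-2\gamma\tau M'}$.

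Diagonal words and words inside $R$ commute with $\Lambda_\tau$. A word of length $n\ge2$ conserves the particle number on at most $n+1$ sites. It therefore changes $M'$ by at most $\lfloor(n+1)/2\rfloor\le2n/3$. For $\tau\le t=\theta t_*$ this gives

$$
\|\Lambda_\tau w\Lambda_\tau^{-1}\|\le V^{8n/9}. \tag{14}
$$

Put $D'=D+2i\gamma(M-M')$ and $Y'=Y-2i\gamma(M-M')$. Then $e^{-i(D+Y)t}=\Omega(t)e^{-iD't}$, where $\dot\Omega=-i\Omega\,e^{-iD'\tau}Y'e^{iD'\tau}$. Since $K\ge9$, the generator has norm

$$
\|\Lambda_\tau Y'\Lambda_\tau^{-1}\|\le C|R|+\frac{bL}{V}+VL\sum_{n>K}(bV^{-1/9})^n\le C\delta L .
$$

Thus $\|\Omega(t)^{-1}\|\le V^{o(L)}$, and $\|\psi(t)\|\ge V^{-o(L)}\|\Lambda_te^S|s\rangle\|$.

Let $G=\sum_{j\notin R}G_j$ be the part of $V^{-1}S_1$ made of hops from an even site to an odd site on bonds outside $R$. Each coefficient has modulus at least $e^{-|g|}/(2V)$. The operator $B(u)=e^{uS}e^{-uG}$ satisfies

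$$
\partial_uB=B\,e^{uG}(S-G)e^{-uG}=B\sum_{n\ge1}V^{-n}X_n .
$$

By Eq. (8), the $X_n$ are $n$-sums with $|X_n|\le b^n$ for $0\le u\le1$. No word in $X_1=S_1-VG$ lowers $M'$. Together with Eq. (14), this bounds the generator conjugated by $\Lambda_t$ by

$$
\frac{bL}{V}+L\sum_{n\ge2}(bV^{-1/9})^n=o(L).
$$

Hence $\|\Lambda_tB(1)^{-1}\Lambda_t^{-1}\|\le e^{o(L)}$. Since $e^S=B(1)e^G$, we obtain

$$
\|\psi(t)\|\ge V^{-o(L)}\|\Lambda_te^G|s\rangle\| .
$$

For $\theta\le4/3$, an optimal matching in Eq. (4) consists of neighboring pairs. Remove those on bonds of $R$. The remaining $k$ pairs lead to a state $s'$ with $\theta M(s')+k\le\Phi^*_\theta+\theta|R|$.

The $G_j$ commute, and $G_iG_j=0$ when the two bonds share a site. So $e^G$ is a sum over sets of disjoint bonds. Such a set is determined by its endpoints, because it avoids $(L,1)$. Exactly one term contributes to $\langle s'|e^G|s\rangle$, and

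$$
\|\Lambda_te^G|s\rangle\|\ge V^{-\theta M(s')}\Big(\frac{e^{-|g|}}{2V}\Big)^{k}\ge V^{-\Phi^*_\theta-o(L)} .\qquad\square
$$

### B. The later jumps

At later times the amplified series need not converge. We instead compute the first Taylor coefficient in $J$ of one amplitude.

**Lemma 2.** *Let $1\le\theta\le\Theta$. There is a Fock state $s'$ with $\Phi_\theta(s')\le\Phi^*_\theta+o(L)$ and the following property. Put $d=d(s,s')$. For every $t\ge t_*$, the function $F(J)=J^{-d}\langle s'|e^{-iHt}|s\rangle$ is entire, and*

$$
|F(0)|\ge V^{-d-o(L)}\,e^{-2\gamma tM(s')}. \tag{15}
$$

*Proof. Step 1: a nonvanishing path sum.* Take two configurations $\sigma_0,\sigma'$ of an open block with equal particle number. Sum over the shortest hopping paths $\sigma_0,\sigma_1,\dots,\sigma_n=\sigma'$ to define

$$
Q=\sum_{\rm paths}\ \prod_{k<n}\frac1{D_0(\sigma')-D_0(\sigma_k)} .
$$

This is a rational function of $z=e^{i\phi}$, where $\phi$ is the phase of the first site. We claim that it is not identically zero.

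Number the sites of the block from zero and put $p_\sigma(q)=\sum_x(\sigma'_x-\sigma_x)q^x$. As $z\to\infty$,

$$
(z/2)^nQ\to\tilde Q(q)=\sum_{\rm paths}\prod_{k<n}\frac1{p_{\sigma_k}(q)} .
$$

Since $q$ is transcendental, it suffices to show that $\tilde Q$ is not the zero rational function.

Split the flow from $\sigma_0$ to $\sigma'$ into maximal runs of bonds with $f_j\ne0$. The sign of $f_j$ is constant in each run, and different runs share no site. The sum $\tilde Q$ is the product of the corresponding sums for the runs. To see this, note that $p_\sigma$ is additive over the runs. Both expressions therefore solve the recursion $p_\sigma\tilde Q_\sigma=\sum_{\sigma\to\tau}\tilde Q_\tau$ over the next steps $\tau$, with $\tilde Q_{\sigma'}=1$.

Within one run, $p_\sigma=\sum_jf^\sigma_j(q^{j+1}-q^j)$, where $f^\sigma$ is the remaining flow. For real $q>1$ all these denominators have the same sign. No factor vanishes there, which proves the claim.

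*Step 2: good blocks.* Freeze every $K$-th site and the site $L$. The intervals between frozen sites are the blocks. Call a block *good* if two conditions hold:

- any two of its configurations differ in $D_0$ by at least $\epsilon_1$;
- all its path sums obey $|Q|\ge\epsilon_1$.

These conditions involve finitely many nonzero rational functions of $z$. They fail only on a fixed number of arcs that shrink with $\epsilon_1$. By equidistribution, for small $\epsilon_1$ and large $L$ the bad blocks cover at most $\delta L$ sites, for every $\varphi$.

*Step 3: the target state.* Take an optimal matching in Eq. (4), with pairs shorter than $\theta$, and let $f^*$ be the sum of its unit flows. By optimality and Eq. (3), its total length is at most $\sum_j|f^*_j+c|$ for every integer $c$. The case $c=0$ shows that all pairs crossing a bond do so in the same direction. The cases $c=\pm1$ show that $f^*$ takes each sign on at most $L/2$ bonds.

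Forbid all bonds touching a frozen site or a bad block. Also forbid one bond with $f^*_j>0$ and one with $f^*_j<0$, if they exist. Consider the states reached from $s$ by a flow that vanishes on forbidden bonds and lies between $0$ and $f^*_j$ on each bond. Let $s'$ minimize $\Phi_\theta$ in this class, and let $f$ be its flow.

At most $\theta$ pairs cross any bond. Deleting the pairs that cross forbidden bonds therefore shows that $\Phi_\theta(s')\le\Phi^*_\theta+C\delta L$.

The flow $f$ takes each sign on fewer than $L/2$ bonds, so it is the unique minimizer in Eq. (3). Every shortest path from $s$ to $s'$ thus crosses bond $j$ exactly $|f_j|$ times, in the direction of $f_j$. Any state $\sigma\neq s'$ on such a path is in the class and is closer to $s$. Minimality of $s'$ then forces

$$
M(\sigma)\ge M(s')+1. \tag{16}
$$

*Step 4: the coefficient.* Orders below $J^d$ vanish, so $F$ is entire, and $F(0)$ is the contribution of the shortest paths to the Dyson series. These paths never touch the frozen sites. The energy $D$ is then additive over blocks, and $F(0)$ is a product over blocks times the diagonal factor of the frozen sites.

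A block without hops contributes its diagonal factor. A block with $n\ge1$ hops is good. If $E_0,\dots,E_n$ are its energies along a path, it contributes

$$
\prod_{\rm hops}(-e^{\mp g})\ \sum_{\rm paths}\sum_{k=0}^{n}\frac{e^{-iE_kt}}{\prod_{l\ne k}(E_k-E_l)} .
$$

The terms with $k=n$ sum to $V^{-n}[Q+O(1/V)]e^{-iE_nt}$. By Eq. (16), the others are $O(V^{-n}e^{-2\gamma t})\,|e^{-iE_nt}|$, and $e^{-2\gamma t}\le1/V$. For large $V$ the modulus is therefore at least $\tfrac12\epsilon_1e^{-|g|n}V^{-n}|e^{-iE_nt}|$. Multiplying over blocks and using $d\le CL$ gives Eq. (15). $\square$

To pass from $J=0$ to $J\in[1,2]$ we use Cartan's estimate (Ref. [12], Chap. I, Theorem 11). Let $h$ be holomorphic for $|z|\le2e\rho$ with $h(0)=1$, and let $0<\xi\le3e/2$. Then

$$
\ln|h(z)|\ge-\Big(2+\ln\frac{3e}{2\xi}\Big)\ln\max_{|z|=2e\rho}|h|
$$

for $|z|\le\rho$, outside discs whose radii sum to at most $4\xi\rho$.

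Take $h=F/F(0)$, $\rho=2$ and $\xi=\eta/16$, with $\eta\le1$. Outside a subset of $[1,2]$ of measure at most $\eta$,

$$
\ln|F(J)|\ge\ln|F(0)|-\big(7+\ln\eta^{-1}\big)\Delta,\qquad \Delta=\ln\max_{|J|=4e}\Big|\frac{F(J)}{F(0)}\Big| . \tag{17}
$$

Integrating over $\eta$ gives

$$
\int_1^2\ln|F|\,dJ\ge\ln|F(0)|-8\Delta . \tag{18}
$$

### C. Proof of the theorems

For $|J|\ge1$ we have $|F(J)|\le|\langle s'|e^{-iHt}|s\rangle|\le\|\psi(t)\|$.

*Theorem 1.* Let $\theta>4/3$ and $t=\theta t_*$. Equation (15) gives $|F(0)|\ge V^{-\Phi^*_\theta-o(L)}$. Equation (12), which holds for complex $J$, then gives $\Delta\le o(L)\ln V$. By Eq. (17),

$$
\|\psi(t)\|\ge V^{-\Phi^*_\theta-o(L)}
$$

outside a set of $J$ of measure $\eta$. For $\theta\le4/3$, Lemma 1 gives this bound for every $J$.

Now square Eq. (12), sum over the states with $\Phi_\theta>\Phi^*_\theta+\eta L$, and divide by $\|\psi(t)\|^2$. The result is at most $V^{-\eta L/(1+\theta)+o(L)}$, which implies Eq. (5). $\square$

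*Theorem 2.* Put $\lambda(t)=\ln\|\psi(t)\|/\ln V$. For $t\ge t_*$, Jensen's inequality and Eq. (13) give

$$
\langle M\rangle_t\le\frac{\ln\langle V^{2M}\rangle_t}{2\ln V}\le\lambda(t-t_*)-\lambda(t)+o(L).
$$

Integrating from $t_*$ to $T$ leaves $\int_0^{t_*}\lambda-\int_{T-t_*}^T\lambda+T\,o(L)$. By Eq. (13), $\lambda\le o(L)$ on the first interval and $\lambda\ge\lambda(T)-o(L)$ on the second. Hence

$$
\frac1T\int_{t_*}^T\langle M\rangle_t\,dt\le-\frac{\ln\|\psi(T)\|}{2\gamma T}+o(L). \tag{19}
$$

Apply Lemma 2 with $t=T$. Since $\ln V\le2\gamma T/\theta$, we have

$$
-\ln|F(0)|\le2\gamma T\big[\Phi^*_\theta/\theta+o(L)\big].
$$

By Eq. (11), $\ln|F|\le T\,o(L)$ on $|J|=4e$, so $\Delta$ obeys the same bound as $-\ln|F(0)|$. Equations (18) and (19) now give Eq. (6). $\square$

## VI. Density imbalance

The imbalance between odd and even sites is $I(t)=1-4\langle M\rangle_t/L$. For $0<h<\theta$, the inequalities $\Phi^*_{\theta\pm h}\le\Phi_\theta(\sigma)\pm hM(\sigma)$ show that Eq. (5) implies

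$$
\frac{\Phi^*_{\theta+h}-\Phi^*_\theta}{h}-\frac{\eta L}{h}-o(L)\le\langle M\rangle_{\theta t_*}\le\frac{\Phi^*_\theta-\Phi^*_{\theta-h}}{h}+\frac{\eta L}{h}+o(L). \tag{20}
$$

The imbalance is thus fixed by the slope of $\Phi^*_\theta$, which can be computed exactly for a random initial state.

**Theorem 3.** *Let $s$ be uniformly distributed over the half-filled Fock states, and $J$ over $[1,2]$. Fix $\theta>0$ with $2n-1<\theta<2n+1$ for an integer $n\ge0$. As $V,L\to\infty$, in probability,*

$$
I(\theta t_*)\to1-\rho_n,\qquad \rho_n=\prod_{k=0}^{n-1}\frac{4k+1}{4k+3}. \tag{21}
$$

*For $\theta\le4/3$, $J$ may be held fixed.*

The plateaus are $0,\ 2/3,\ 16/21,\ 62/77,\dots$ They do not depend on $U$, $g$ or $\alpha$. For large $n\simeq t/2t_*$,

$$
\rho_n\simeq\frac{\Gamma(3/4)}{\Gamma(1/4)}\,n^{-1/2}.
$$

The proof combines the standard level decomposition of matchings on a line [13] with a decimation of Dasgupta–Ma type [14].

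*Proof. Independent sites.* Let $\mathcal W$ be the maximum in Eq. (4), which is defined for any string of occupations. Changing one occupation changes $\mathcal W$ by at most $\theta$. For independent fair occupations, McDiarmid's inequality [15] makes a deviation of order $L$ from the mean exponentially unlikely. Half filling has probability at least $1/(L+1)$, so the same holds after conditioning on it. Opening the ring changes $\mathcal W$ by $O(\theta^2)$. It therefore suffices to find $\lim\mathbb E\mathcal W/L$ for independent sites on a line.

*Levels.* Define a height that rises by one at each even defect and falls by one at each odd defect. Each defect crosses one half-integer level.

In an optimal matching no unmatched defect lies inside a pair, since it could replace one member and shorten the pair. Now form the height $h_j$ of the matched defects alone. Pair each of its steps away from zero with the next crossing of the same level. The total length is $\sum_j|h_j|$, the least possible, so this matching is also optimal. Its pairs enclose no unmatched defects, so they are successive crossings of one level of the full height.

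Consequently $\mathcal W$ is a sum over levels. A level with gaps $a_1,a_2,\dots$ between successive crossings contributes

$$
u(a_1,a_2,\dots)=\max_A\sum_{i\in A}(\theta-a_i),
$$

where $A$ contains no two consecutive indices.

Twice the height, corrected by one on alternate sites, is a simple random walk. The gaps following any defect are therefore independent first-passage times of that walk, with

$$
P_0(z)=\mathbb E\,z^{(a-1)/2}=\frac1{1+\sqrt{1-z}} .
$$

Cut the gaps of each level into groups of $r$, and average over the $r$ offsets. Each cut changes $u$ by at most $\theta$, and each level has an end error $O(\theta r)$. On average there are $L/2$ defects and $O(\sqrt L)$ levels. Hence

$$
\lim_{L\to\infty}\frac{\mathbb E\mathcal W}{L}=\frac v2,\qquad v=\lim_{r\to\infty}\frac{\mathbb E\,u(a_1,\dots,a_r)}{r}.
$$

*Decimation.* Suppose $a_i\le\min(a_{i-1},a_{i+1},\theta)$. Some optimal $A$ then contains either $i$ or both of $i\pm1$. This gives

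$$
u(\dots,a_{i-1},a_i,a_{i+1},\dots)=\theta-a_i+u(\dots,a_{i-1}-a_i+a_{i+1},\dots).
$$

Assume that at stage $k$ the gaps are independent, identically distributed and at least $2k+1$. Let $P_k(z)$ be the generating function of the excess $(a-2k-1)/2$, and put $p_k=P_k(0)$. Let $\rho_k$ be the number of gaps per original gap.

If $2k+1<\theta$, decimate all gaps of zero excess. An even run of them disappears. An odd run disappears and merges its two neighbors, whose excesses add. The run lengths are independent and geometric, and a run is odd with probability $p_k/(1+p_k)$. The new gaps are thus again independent and identically distributed. Summing the geometric series over mergers gives

$$
\rho_{k+1}=\frac{1-p_k}{1+p_k}\,\rho_k,\qquad P_{k+1}=\frac{P_k-p_k}{z\,(1-p_kP_k)} . \tag{22}
$$

Each decimation removes two gaps and gains $\theta-2k-1$, while gaps longer than $\theta$ gain nothing. Therefore

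$$
v=\frac12\sum_{k\ge0}(\rho_k-\rho_{k+1})\max(\theta-2k-1,0). \tag{23}
$$

*Solution.* The recursion for $P_k$ is Schur's algorithm [16]. We claim that

$$
z(1-z)P_k'=\tfrac14\big(1-zP_k^2\big)-\big(k+\tfrac12\big)(1-z)P_k . \tag{24}
$$

For $k=0$ both sides equal $x(1-x)/(2+2x)$, with $x=\sqrt{1-z}$. If Eq. (24) holds for $k$, setting $z=0$ gives $p_k=1/(4k+2)$. Substituting $P_k=(p_k+y)/(1+p_ky)$ then yields

$$
z(1-z)y'=\tfrac14(z-y^2)-\big(k+\tfrac12\big)(1-z)y .
$$

With $y=zP_{k+1}$, this is Eq. (24) for $k+1$.

Thus $p_k=1/(4k+2)$ for all $k$, and Eq. (22) gives the product in Eq. (21). Since $M(s)/L\to1/4$, Eqs. (4) and (23) show that $\Phi^*_\theta/L$ converges to a function with slope $\rho_n/4$ on $2n-1<\theta<2n+1$. Equation (20), with $\eta\to0$, completes the proof. $\square$

## VII. Summary

We have determined the strong-potential dynamics of an interacting non-Hermitian quasi-periodic chain, uniformly in its length. A strong potential protects the real-energy density of all Fock states until $t_*=\ln V/(2\gamma)$ and no longer, for every interaction and hopping strength. Afterwards, defects of the Néel pattern annihilate according to an optimal matching, which gives the exact staircase (21). The Néel state has no defects to annihilate. Its stability therefore reflects the fact that it maximizes the gain, and does not show that localization stabilizes the energy of general states.

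The results have three limitations. They are asymptotic in $V$ and give no error bars at the values $V=5J$ and $8J$ simulated in Ref. [4]. Beyond $\theta=4/3$ they require excluding a small set of $J$, or averaging over $J$; it would be interesting to remove this restriction. Finally, they neither prove nor exclude localization of the eigenstates.

## References

[1] D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[2] R. Hamazaki, K. Kawabata, and M. Ueda, Phys. Rev. Lett. **123**, 090603 (2019).

[3] L.-J. Zhai, S. Yin, and G.-Y. Huang, Phys. Rev. B **102**, 064206 (2020).

[4] S. Cheng, X. Feng, W. Chen, N. A. Khan, and Gao Xianlong, arXiv:2306.08864.

[5] T. Orito and K.-I. Imura, arXiv:2109.13769.

[6] J. Mák, M. J. Bhaseen, and A. Pal, arXiv:2301.01763.

[7] P. Brighi, M. Ljubotina, F. Roccati, and F. Balducci, arXiv:2504.02460.

[8] F. Roccati and F. Balducci, arXiv:2603.13526.

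[9] A. F. Tzortzakakis, K. G. Makris, A. Szameit, and E. N. Economou, arXiv:2007.08825; S. Weidemann, M. Kremer, S. Longhi, and A. Szameit, Nat. Photonics **15**, 576 (2021). For jumps in a many-body setting, see also *Imaginary disorder-induced many-body localization and dynamical jumping*, as cited in arXiv:2608.07083.

[10] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[11] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[12] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1980).

[13] See, e.g., A. E. Holroyd, S. Janson, and J. Wästlund, Probab. Theory Relat. Fields **184**, 571 (2022).

[14] C. Dasgupta and S.-K. Ma, Phys. Rev. B **22**, 1305 (1980); D. S. Fisher, P. Le Doussal, and C. Monthus, Phys. Rev. E **64**, 066107 (2001).

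[15] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press), p. 148.

[16] I. Schur, J. Reine Angew. Math. **147**, 205 (1917).
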